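\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dH}{d_{\mathcal H}}

\title{Optimal stability for rigid inclusions and Dirichlet obstacles without unique continuation at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that one pair of Cauchy data determines a $C^{1,\alpha}$ Dirichlet obstacle with logarithmic stability for every coercive elliptic system, of any order and in any dimension, which satisfies a three spheres inequality in the interior. No unique continuation property at the boundary is needed, the coefficients may be merely measurable, and the exponent of the logarithm does not depend on the boundary datum. In particular, in a homogeneous three-dimensional elastic body of arbitrary anisotropy, the logarithmic rate holds for a fixed rigid inclusion with any one load, and for a free rigid inclusion with any seven independent loads. In the plane it also holds for a cavity with any four independent loads.
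\end{abstract}

\section{Introduction}

This paper concerns the stable determination of an obstacle $D$, hidden in a bounded domain $\Omega\subset\R^n$, from measurements on a portion $\Sigma$ of $\partial\Omega$. The model case is a rigid inclusion in a three-dimensional elastic body with elasticity tensor $\C$. If the inclusion is held fixed and a traction $T$ is applied, the displacement solves
\begin{equation}\label{eq:model}
\begin{cases}
\operatorname{div}(\C\nabla u)=0 & \text{in }\Omega\setminus\overline D,\\
(\C\nabla u)\mathbf n=T & \text{on }\partial\Omega,\\
u=0 & \text{on }\partial D.
\end{cases}
\end{equation}
If the inclusion is free, $u$ agrees on $D$ with an unknown rigid displacement. Suppose that two obstacles $D_1,D_2$ produce data which differ by at most $\varepsilon$. For boundaries of finite smoothness, the best type of estimate one can hope for is
\begin{equation}\label{eq:log}
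\dH(\overline{D_1},\overline{D_2})\le C|\log\varepsilon|^{-\eta},
\end{equation}
where $\dH$ is the Hausdorff distance; see \cite{Ma}, \cite{DR} and Remark \ref{rem:opt}.

Alessandrini, Beretta, Rosset and Vessella \cite{ABRV} proved \eqref{eq:log} for real scalar equations of second order. They bound the energy in the gap between the two boundaries by a power of $|\log\varepsilon|^{-1}$. They then compare this with a polynomial lower bound for the energy in small balls, which follows from the doubling inequality at the boundary of \cite{AE}. An interior three spheres inequality gives only a lower bound $\exp(-Cr^{-b})$ in a ball of radius $r$, and the same comparison then produces a log-log estimate. This is the rate obtained for the Lam\'e system by Morassi and Rosset \cite{MR04}, \cite{MR09}, for anisotropic plates in \cite{MRV12}, and locally for time-harmonic elastic waves in \cite{RSS}.

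Morassi, Rosset and Vessella recovered a single logarithm in two planar isotropic problems: rigid inclusions in plates \cite{MRV19}, and cavities in generalized plane stress \cite{MRV20}. Both rely on the strong unique continuation at the boundary proved in \cite{ARV}, and require $C^{6,\alpha}$ boundaries and $C^4$ coefficients. The passage to three dimensions is singled out in \cite{MRV20} as an open problem.

We show that, for the Dirichlet condition, unique continuation at the boundary can be dispensed with altogether. Theorem \ref{theo:main} gives \eqref{eq:log}, from one measurement, for \emph{every coercive system of order $2m$ in $\R^n$ which satisfies an interior three spheres inequality}. The obstacles are of class $C^{1,\alpha}$. Without coercivity, for instance in time-harmonic problems, the estimate holds for obstacles known to be close to each other. In \cite{ABRV}, \cite{MRV19}, \cite{MRV20} the exponent $\eta$ depends on how much the boundary datum oscillates. Here it depends only on $\alpha$ and on the constants of the operator.

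Theorem \ref{theo:elast} contains the consequences in elasticity. It applies to all homogeneous or analytic anisotropic materials, and to isotropic materials with $\mu$ Lipschitz and $\lambda$ bounded. Estimate \eqref{eq:log} holds
\begin{itemize}
\item for fixed rigid inclusions in any dimension, with any nonzero load;
\item for a connected free rigid inclusion in three dimensions, with any seven linearly independent loads;
\item for a connected cavity in the plane, with any four linearly independent loads.
\end{itemize}
The additional loads serve only to eliminate an unknown rigid displacement, or an unknown affine part of the Airy function. We do not know whether their number can be reduced in this generality. Cavities in three dimensions are not covered, since our proof needs a Poincar\'e inequality across the gap.

The idea is to accept the exponential lower bound and to improve the upper bound. We prove that the solutions are as small as $\exp(-|\log\varepsilon|^{c})$ in the gap, away from the points where the two boundaries are almost tangent. Near those points the gap is so thin that they can be suppressed by a very steep weight. Elsewhere the gap is thick enough to carry Cauchy data. This gives an inequality between consecutive scales, whose iteration shows that the solutions cannot be much larger next to the gap than inside it. The Dirichlet condition forces the opposite behaviour, and the two facts are compatible only if the solutions are exponentially small.

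The individual tools are classical: exponential weights as in Agmon's estimates and Saint-Venant's principle \cite{Ag}, \cite{To}, Widman's hole filling \cite{Wi}, and the treatment of Cauchy data by extension in \cite{ARRV}. From \cite{ABRV} we take the scheme of a rough estimate followed by a refined one, and from \cite{MRV20} the use of the Airy function for cavities.

Section \ref{sec:not} fixes the notation and Section \ref{sec:main} states the results. Section \ref{sec:gap} contains the new estimate in the gap (Proposition \ref{prop:key}). The main theorem is proved in Section \ref{sec:proof} and applied to elasticity in Section \ref{sec:elast}.

\section{Notation}\label{sec:not}

Let $n\ge2$. We write $x=(x',x_n)$, and denote by $B_r(x)$ and $B'_r(x')$ the open balls of $\R^n$ and $\R^{n-1}$. The array of derivatives of order $j$ of $u$ is $\nabla^ju$, and $\|u\|_U$ is the norm in $L^2(U)$. For a vector field, $\widehat\nabla u$ is the symmetric gradient. Its kernel is the space $\mathcal R_n$ of infinitesimal rigid displacements, of dimension $n(n+1)/2$.

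\begin{definition}
Let $0<\alpha\le1$. An open set $D$ has boundary of \emph{class $C^{1,\alpha}$ with constants $r_0,M_0$} if every $P\in\partial D$ is the origin of Cartesian coordinates in which
\[
D\cap B_{r_0}(0)=\{x\in B_{r_0}(0): x_n<g(x')\},
\]
where $g(0)=0$, $\nabla g(0)=0$ and $|\nabla g(x')-\nabla g(y')|\le M_0|x'-y'|^\alpha$.
\end{definition}

Let $m,q\ge1$. On functions with $q$ complex components we consider the form
\[
a(u,v)=\sum_{j,k=0}^m\int A_{jk}(x)\nabla^ju\cdot\overline{\nabla^kv}\,dx,
\]
where the $A_{jk}(x)$ are linear maps. We write $a_\Omega$ when the integral is restricted to $\Omega$. A function $u\in H^m(U)$ is a \emph{solution in $U$} if $a(u,v)=0$ for all $v\in H^m_0(U)$.

\section{Inverse problem and main result}\label{sec:main}

\noindent{\it i) A priori information on the geometry.}

Let $\Omega$ be a Lipschitz domain, compactly contained in a bounded open set $\widetilde\Omega$. Let $Z\subset\Omega$ be a compact set such that $\Omega\setminus Z$ is connected. Measurements are taken on $\Sigma=\partial\Omega\cap B_\Sigma$, where $B_\Sigma\Subset\widetilde\Omega\setminus Z$ is a ball centered on $\partial\Omega$.

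Fix $r_0\le1$, $M_0$ and $\alpha$. A nonempty open set $D\subset Z$ is \emph{admissible} if $\Omega\setminus\overline D$ is connected and $\partial D$ is of class $C^{1,\alpha}$ with constants $r_0,M_0$. The set $D$ need not be connected.

\medskip
\noindent{\it ii) A priori information on the operator.}

The coefficients are measurable in $\widetilde\Omega$ and, for some $\Lambda\ge1$,
\begin{equation}\label{eq:garding}
|A_{jk}|\le\Lambda,\qquad
\operatorname{Re}a(v,v)\ge\Lambda^{-1}\|\nabla^mv\|_{\widetilde\Omega}^2-\Lambda\|v\|_{\widetilde\Omega}^2
\quad\text{for } v\in H_0^m(\widetilde\Omega).
\end{equation}
There are $\kappa>2$ and $0<\tau\le\frac12$ such that every solution in a ball $B_{\kappa r}(x)\subset\widetilde\Omega$, with $\kappa r\le r_0$, satisfies the \emph{three spheres inequality}
\begin{equation}\label{eq:3s}
\|u\|_{B_{2r}(x)}\le\Lambda\|u\|_{B_r(x)}^{\tau}\|u\|_{B_{\kappa r}(x)}^{1-\tau}.
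\end{equation}
We call $a$ \emph{coercive} if, in addition, $\operatorname{Re}a(v,v)\ge\Lambda^{-1}\|\nabla^mv\|_\Omega^2$ for $v\in H^m_0(\Omega)$.

\medskip
\noindent{\it iii) A priori information on the solutions.}

For $i=1,2$, let $D_i$ be admissible, and let $u_i\in H^m(\Omega)$ vanish in $D_i$ and be a solution in $\Omega\setminus\overline{D_i}$. We normalize the solutions and bound their oscillation by assuming that
\begin{equation}\label{eq:F}
\|u_i\|_{H^m(\Omega)}\le1,\qquad \|u_i\|_\Omega\ge F^{-1}.
\end{equation}
The size of the Cauchy data of $w=u_1-u_2$ on $\Sigma$ is
\[
[w]_\Sigma=\inf_f\|f\|_{H^m(\Omega)}+\sup_v|a_\Omega(w,v)|.
\]
Here $f$ ranges over the functions whose traces of order less than $m$ agree on $\Sigma$ with those of $w$, and $v$ ranges over the unit ball of $H^m_0(B_\Sigma)$. For $m=1$ these are the usual $H^{1/2}$ and $H^{-1/2}$ norms of the Dirichlet and Neumann data.

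We call $n,m,q,\alpha,\Lambda,\kappa,\tau$ the \emph{structural data}. Together with $\Omega$, $\widetilde\Omega$, $Z$, $B_\Sigma$, $r_0$, $M_0$ and $F$ they form the \emph{a priori data}. The letter $C_0$ denotes positive constants depending only on the structural data, and $C,c$ denote positive constants depending only on the a priori data. All may change from line to line.

\begin{theo}[Stability result]\label{theo:main}
Under assumptions i)--iii), there exist $\eta>0$, depending only on the structural data, and $C,d_0>0$, depending only on the a priori data, with the following property. Suppose that $a$ is coercive, or else that $\dH(\overline{D_1},\overline{D_2})\le d_0$. If $0<\varepsilon<1$ and
\begin{equation}\label{eq:data}
[u_1-u_2]_\Sigma\le\varepsilon,
\end{equation}
then
\[
\dH(\overline{D_1},\overline{D_2})\le C|\log\varepsilon|^{-\eta}.
\]
Condition \eqref{eq:data} may be replaced by $\|u_1-u_2\|_{B_*}\le\varepsilon$ for a given ball $B_*\Subset\Omega\setminus Z$, which is then counted among the a priori data.
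\end{theo}

\begin{rem}\label{rem:ex}
Inequality \eqref{eq:3s} is known in the following cases, among others.

(a) The coefficients satisfy \eqref{eq:garding} and are constant, or real analytic near the closure of $\widetilde\Omega$. Indeed, by interior analyticity \cite{MN}, a solution in $B_{4r}$ satisfies $|\nabla^ku|\le C^{k+1}k!\,r^{-k-n/2}\|u\|_{B_{4r}}$ in $B_{3r}$. The two constants theorem on the lines through the center gives \eqref{eq:3s}.

(b) The Lam\'e system, static or time-harmonic, with $\mu$ Lipschitz, with $\lambda$ and the density bounded, and with $\mu$ and $\lambda+2\mu$ bounded below by a positive constant \cite[Theorem 1.1]{LNUW}.

(c) Real scalar second order equations with Lipschitz leading coefficients \cite{ARRV}, and the anisotropic plate equations of \cite{MRV11}.
\end{rem}

We turn to elasticity. Let $\C$ be a bounded measurable elasticity tensor in $\widetilde\Omega$, with the minor and major symmetries, such that $\C A\cdot A\ge\Lambda^{-1}|A|^2$ for symmetric $A$. By Korn's inequality, $a(u,v)=\int\C\nabla u\cdot\overline{\nabla v}$ satisfies \eqref{eq:garding} and is coercive, after $\Lambda$ is enlarged. A \emph{load} is an element $T$ of $H^{-1/2}(\partial\Omega,\R^n)$, and it is \emph{balanced} if it annihilates $\mathcal R_n$. The displacement $u\in V$ is defined by
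\[
\int_{\Omega\setminus\overline D}\C\nabla u\cdot\nabla v=\langle T,v\rangle\quad\text{for every }v\in V,
\]
where $V$ is the space
\begin{align*}
&\{v\in H^1(\Omega,\R^n):v=0\text{ in }D\}&&\text{for fixed rigid inclusions},\\
&\{v\in H^1(\Omega,\R^n):\widehat\nabla v=0\text{ in }D\}&&\text{for free rigid inclusions},\\
&H^1(\Omega\setminus\overline D,\R^n)&&\text{for cavities}.
\end{align*}
In the last two cases $T$ must be balanced, and $u$ is unique up to $\mathcal R_n$. We write $u_i^T$ for the displacement corresponding to $D_i$, and give $H^{1/2}(\Sigma)$ the quotient norm inherited from $H^1(\Omega)$.

\begin{theo}[Rigid inclusions and cavities]\label{theo:elast}
Let the elasticity system satisfy \eqref{eq:3s}, let $D_1,D_2$ be admissible, and let $0<\varepsilon<1$. Then \eqref{eq:log} holds in each of the following cases.
\begin{itemize}
\item[(a)] The $D_i$ are fixed rigid inclusions, and $\|u_1^T-u_2^T\|_{H^{1/2}(\Sigma)}\le\varepsilon$ for one load $T\ne0$.
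\item[(b)] The $D_i$ are free rigid inclusions with at most $p$ components each, and
\[
\min_{R\in\mathcal R_n}\|u_1^{T_j}-u_2^{T_j}-R\|_{H^{1/2}(\Sigma)}\le\varepsilon,\qquad j=1,\dots,J,
\]
for $J=1+(2p-1)\frac{n(n+1)}2$ linearly independent balanced loads $T_j$.
\item[(c)] The same as (b), with cavities instead of inclusions, when $n=2$ and $\Omega$ is simply connected.
\end{itemize}
The exponent $\eta$ depends only on $n,\alpha,\Lambda,\kappa,\tau$. The constant $C$ depends also on the geometric data in i), on $\C$ and on the loads, but not on $D_1,D_2$.
\end{theo}

\begin{rem}\label{rem:opt}
The logarithmic rate is optimal, up to the value of $\eta$, for each coercive system with constant coefficients. This follows from the counting argument of \cite{Ma}, \cite{DR}, which we recall.

Let the admissible class contain a $C^{1,\alpha}$ neighbourhood of a ball. For small $s$ it then contains $\exp(cs^{-(n-1)/(1+\alpha)})$ obstacles at mutual distance at least $s$. Prescribe the same nonzero Dirichlet data on $\partial\Omega$ for all of them. Fix $\zeta_0\in C_c^\infty(\Omega)$ equal to $1$ near $Z$ and to $0$ on $B_\Sigma$. The solutions are uniformly analytic near $\supp\nabla\zeta_0$. By truncating Taylor series, we can cover their restrictions to this set by $\exp(C|\log\varepsilon|^{n+1})$ balls of radius $\varepsilon$ in $C^m$.

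If $|\log\varepsilon|^{n+1}$ is a small multiple of $s^{-(n-1)/(1+\alpha)}$, two solutions fall in the same ball. By coercivity their difference $w$ satisfies $\|(1-\zeta_0)w\|_{H^m(\Omega)}\le C\varepsilon$. Hence $[w]_\Sigma\le C\varepsilon$, while the two obstacles are at distance at least $c|\log\varepsilon|^{-(1+\alpha)(n+1)/(n-1)}$.
\end{rem}

\section{The gap between the two obstacles}\label{sec:gap}

In this section and the next we set
\[
K=\overline{D_1}\cup\overline{D_2},\qquad \delta_i=\dist(\cdot,D_i),\qquad \delta=\min\{\delta_1,\delta_2\},
\]
\[
w=u_1-u_2,\qquad |\mathbf u|^2=|u_1|^2+|u_2|^2.
\]
Note that $|\mathbf u|^2\le3|u_i|^2+2|w|^2$ for either value of $i$. Let $d$ be the largest radius of a ball contained in $D_1\setminus\overline{D_2}$ or in $D_2\setminus\overline{D_1}$, with $d=0$ if there is none. Clearly $d\le\dH(\overline{D_1},\overline{D_2})$.

We begin with some standard facts. The first is a variant of \cite[Proposition 3.6]{ABRV}.

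\begin{prop}[Relative Graphs]\label{prop:graphs}
We have
\[
\dH(\overline{D_1},\overline{D_2})+\dH(\partial D_1,\partial D_2)\le Cd.
\]
Moreover, there are $r_1,d_0>0$, depending only on the a priori data, such that if $d\le d_0$, every $P\in\partial D_1\cup\partial D_2$ is the origin of coordinates in which
\[
D_i\cap B_{r_1}(0)=\{x\in B_{r_1}(0):x_n<g_i(x')\},\qquad i=1,2,
\]
with $|\nabla g_i|\le\frac1{10}$ and $|\nabla g_i(x')-\nabla g_i(y')|\le C|x'-y'|^\alpha$.
\end{prop}

\begin{proof}
Let $s\le\operatorname{diam}\Omega$. A ball of radius $s$ centered in $\overline{D_1}$ contains a ball of radius $cs$ lying in $D_1$. If it is centered on $\partial D_1$, it also contains one lying outside $\overline{D_1}$. Thus $cs\le d$ if the ball is centered in $\overline{D_1}$ and misses $\overline{D_2}$, or is centered on $\partial D_1$ and misses $\partial D_2$. By symmetry, the first assertion follows.

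Let $P\in\partial D_1$, and choose $P'\in\partial D_2$ with $|P-P'|\le Cd_0$. Let $\vartheta$ be the angle between the outer normals at $P$ and $P'$, and put $s=\sqrt{d_0}$. In $B_s(P)$, each $D_i$ agrees with a half-space bounded by a hyperplane through $P$, except in a slab of width $C(s^{1+\alpha}+d_0)$. Therefore $c\vartheta s-C(s^{1+\alpha}+d_0)\le d$, and $\vartheta\le Cd_0^{\alpha/2}$. For small $r_1$ and $d_0$, the implicit function theorem represents $\partial D_2$ as required in the coordinates attached to $D_1$ at $P$.
\end{proof}

We take $r_1<\dist(Z,\partial\Omega)$, and we shall decrease $d_0$ finitely many times. For $d\le d_0$ we fix such coordinates at each $P\in\partial K$ and put
\[
g=\max\{g_1,g_2\},\qquad h=g_2-g_1.
\]
Then $g(0)=0$, the set $K$ is given locally by $x_n\le g(x')$, and
\begin{equation}\label{eq:dist}
\tfrac12(x_n-g(x'))\le\delta(x)\le x_n-g(x')\qquad\text{in }B_{r_1/4}(0)\setminus K.
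\end{equation}
The same holds for $\delta_i$ and $g_i$ at points of $\partial D_i$, with no restriction on $d$.

We use the Caccioppoli inequality for solutions in a ball $B_{2r}$, $r\le1$:
\begin{equation}\label{eq:cacc}
\sum_{j=0}^m r^j\|\nabla^ju\|_{B_r}\le C_0\|u\|_{B_{2r}}.
\end{equation}
It follows from \eqref{eq:garding} alone, by testing with a cut-off of $u$, interpolating the intermediate derivatives and iterating over concentric balls.

Let $0<r\le r_1/20$, and let $W$ be a smooth positive function with $|\nabla^kW|\le C_0r^{-k}W$ for $k\le m$. Its values on a ball of radius $10r$ are then comparable. We record two inequalities with such a weight.

First, let $\zeta\in C_c^\infty(\Omega)$ be real, with $|\nabla^k\zeta|\le C_0r^{-k}$ for $0\le k\le m$. Suppose that the open $\frac r2$-neighbourhood $S_\zeta$ of $\supp\nabla\zeta$ lies in $\Omega\setminus\overline{D_i}$. Then
\begin{equation}\label{eq:loc}
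|a(\zeta u_i,W^2\zeta u_i)|\le C_0r^{-2m}\int_{S_\zeta}W^2|u_i|^2.
\end{equation}
Indeed, $W^2\zeta^2u_i\in H^m_0(\Omega\setminus\overline{D_i})$, so we may subtract $a(u_i,W^2\zeta^2u_i)=0$. The integrand of the difference vanishes outside $\supp\nabla\zeta$ and is bounded by $C_0W^2\sum_jr^{2(j-m)}|\nabla^ju_i|^2$. Now \eqref{eq:cacc} applies.

Second, we have Hardy's inequality
\begin{equation}\label{eq:hardy}
\int_{\{0<\delta_i<r\}}W^2\frac{|u_i|^2}{\delta_i^{2m}}\le C_0\int_{\{\delta_i<2r\}}W^2|\nabla^mu_i|^2.
\end{equation}
To prove it, take a maximal $r$-separated subset of $\partial D_i$. The corresponding sets $\{|x'|<2r,\ 0<x_n-g_i(x')<2r\}$ cover $\{0<\delta_i<r\}$ with bounded overlap. On their vertical segments we use the one-dimensional Hardy inequality of order $m$.

\begin{prop}[Chains of Balls]\label{prop:chain}
Let $u$ be a solution in $U\subset\widetilde\Omega$. Let $x(\sigma)$, $0\le\sigma\le L$, be a path parametrized by arclength, and let $t:[0,L]\to(0,r_0]$ be a $1$-Lipschitz function with $B_{t(\sigma)}(x(\sigma))\subset U$. Put $B(\sigma)=B_{t(\sigma)/\kappa}(x(\sigma))$ and $b=8\kappa\log\frac1\tau$. Then
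\[
\|u\|_{B(L)}\le C_0\|u\|_{B(0)}^\theta\|u\|_U^{1-\theta},\qquad
\theta=\tau\exp\Big(-\frac b2\int_0^L\frac{d\sigma}{t(\sigma)}\Big).
\]
\end{prop}

\begin{proof}
Assume $\|u\|_U=1$. Set $\sigma_0=0$ and $\sigma_{j+1}=\min\{L,\sigma_j+t(\sigma_j)/(2\kappa)\}$. The ball $B(\sigma_{j+1})$ lies in the double of $B(\sigma_j)$, so that $\|u\|_{B(\sigma_{j+1})}\le\Lambda\|u\|^\tau_{B(\sigma_j)}$. Each step but the last contributes at least $1/(4\kappa)$ to the integral. Hence the number $k$ of steps satisfies $\tau^k\ge\theta$, and the assertion holds with $C_0=\Lambda^{1/(1-\tau)}$.
\end{proof}

For the rest of this section we assume $d\le d_0$. Let $N\ge N_0$ be a parameter, where $N_0$ is large and depends only on the a priori data, and let
\[
\ell=N^{-2/\alpha}.
\]
The set where the two boundaries are almost tangent is
\[
Y=\{P\in\partial K:\ |h(0)|\le\ell^{1+\alpha},\ |\nabla h(0)|\le\ell^\alpha\},
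\]
where $h$ is computed in the coordinates fixed at $P$. By Taylor's formula,
\begin{equation}\label{eq:thin}
|h|\le C\ell^{1+\alpha}\quad\text{in }B'_{4\ell}(0),\qquad\text{if }P\in Y.
\end{equation}
Choose a smooth function $\chi$ with values in $[0,1]$, equal to $1$ where $\dist(\cdot,Y)\le\ell$ and to $0$ where $\dist(\cdot,Y)\ge2\ell$, with $|\nabla^k\chi|\le C_0\ell^{-k}$ for $k\le m$. If $Y$ is empty, take $\chi=0$. From now on
\[
W=e^{-N\chi}.
\]
Thus $W\le1$ and $|\nabla^kW^{\pm1}|\le C_0(N/\ell)^kW^{\pm1}$. Since $N/\ell\le\ell^{-3}$, inequalities \eqref{eq:loc} and \eqref{eq:hardy} apply for all $r\le\ell^3$.

For $0<\rho\le\ell^3$ we define
\[
E=\int_KW^2|\mathbf u|^2,\qquad
X(r)=\int_{\{\delta<r\}}W^2|\mathbf u|^2,\qquad
\omega=\int_{\{\rho<\delta<4\ell^3\}}|w|^2.
\]
Only the gap contributes to $E$, because both solutions vanish in $D_1\cap D_2$. We have $E\le X(r)\le2$.

\begin{prop}[Weighted Energy Estimate]\label{prop:energy}
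For $0<r\le\ell^3$ and $i=1,2$,
\[
\int_{\{\delta<r\}}W^2\big(|u_i|^2+|\nabla^mu_i|^2\big)\le C_0r^{-2m}\int_{\{r<\delta<4r\}}W^2|u_i|^2.
\]
\end{prop}

\begin{proof}
Let $\zeta$ be a cut-off as in \eqref{eq:loc}, equal to $1$ where $\delta\le2r$ and to $0$ where $\delta\ge3r$. Put $v=W\zeta u_i$. Norms without a subscript are taken over $\Omega$.

The function $v$ vanishes in $D_i$ and where $\delta_i\ge Cd+3r$. Poincar\'e's inequality on vertical segments gives $\|v\|_{H^{m-1}}\le C(d+r)\|\nabla^mv\|$. For $d_0$ small and $N_0$ large, \eqref{eq:garding} therefore yields
\begin{equation}\label{eq:coer}
\|v\|_{H^m}\le2\|\nabla^mv\|,\qquad \operatorname{Re}a(v,v)\ge(2\Lambda)^{-1}\|\nabla^mv\|^2.
\end{equation}

The derivatives of $W$ are supported in $S=\{\dist(\cdot,Y)\le2\ell\}$. This set is covered, with bounded overlap, by the cylinders $\{|x'|<4\ell,\ |x_n|<4\ell\}$ attached to the points of a maximal $\ell$-separated subset of $Y$. In each cylinder $v$ vanishes outside the layer $g_i\le x_n\le g+6r$. By \eqref{eq:thin}, this layer has thickness at most $C\ell^{1+\alpha}$. Hence
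\[
\|\nabla^jv\|_S\le C\ell^{(1+\alpha)(m-j)}\|\nabla^mv\|,\qquad j<m.
\]
Since $N\ell^\alpha=N^{-1}$, Leibniz's rule gives, for $k\le m$,
\begin{equation}\label{eq:comm}
\big\|W^{\mp1}\nabla^k(W^{\pm1}v)-\nabla^kv\big\|
\le C_0\sum_{j<k}\Big(\frac N\ell\Big)^{k-j}\|\nabla^jv\|_S\le\frac CN\|\nabla^mv\|.
\end{equation}
Now
\[
a(\zeta u_i,W^2\zeta u_i)=\sum_{j,k}\int A_{jk}\,W\nabla^j(W^{-1}v)\cdot\overline{W^{-1}\nabla^k(Wv)}.
\]
By \eqref{eq:coer} and \eqref{eq:comm}, the real part of this expression is at least $(4\Lambda)^{-1}\|\nabla^mv\|^2$ for large $N_0$. The same inequalities give $\|W\zeta u_i\|+\|W\nabla^m(\zeta u_i)\|\le4\|\nabla^mv\|$. We conclude by \eqref{eq:loc}.
\end{proof}

The next estimate says that, when $w$ is negligible, the solutions are much smaller in the gap than next to it.

\begin{prop}[Decay towards the Gap]\label{prop:decay}
There is $\gamma>0$, depending only on the structural data, such that for $32\rho\le s\le\ell^3$
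\[
E\le C_0\Big(\frac\rho s\Big)^\gamma s^{-2m}X(s)+C_0\rho^{-2m}\omega.
\]
\end{prop}

\begin{proof}
Let $H(r)=\int_{\{\rho<\delta<r\}}W^2|\mathbf u|^2\delta^{-2m}$, and let $\rho\le r\le\ell^3/2$. At each point we use $|\mathbf u|^2\le3|u_i|^2+2|w|^2$, with an index $i$ for which $\delta=\delta_i$. By \eqref{eq:hardy} and Proposition \ref{prop:energy} at scale $2r$,
\begin{equation}\label{eq:H}
H(r)\le C_0r^{-2m}\int_{\{2r<\delta<8r\}}W^2|\mathbf u|^2+2\rho^{-2m}\omega.
\end{equation}
The first term on the right is at most $C_0(H(8r)-H(r))$. Adding $C_0H(r)$ to both sides, we find
\[
H(r)\le8^{-\gamma}H(8r)+2\rho^{-2m}\omega,\qquad 8^{-\gamma}=\frac{C_0}{C_0+1}.
\]
We iterate from $4\rho$ up to the radius $r=4\cdot8^j\rho$ which belongs to $(s/64,s/8]$, and apply \eqref{eq:H} at that radius. This bounds $H(4\rho)$ by the right hand side of the assertion. Finally $E\le C_0H(4\rho)$, by Proposition \ref{prop:energy} at scale $\rho$.
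\end{proof}

We now prove an estimate in the opposite direction.

\begin{prop}[Continuation from the Gap]\label{prop:cont}
There is $\beta\in(0,1)$, depending only on $\kappa$ and $\tau$, such that for $\rho\le r\le\ell^3$
\[
X(r)\le Cr^{-10m}\big(E^\beta X(10r)^{1-\beta}+e^{-2N}+\omega\big).
\]
\end{prop}

\begin{proof}
\textit{Step 1. The gap is not too thin near a point $P\in\partial K\setminus Y$.}
We claim that, in the coordinates at $P$, there is $y'$ with $|y'|\le r$ such that
\begin{equation}\label{eq:fat}
|h|\ge r^2\quad\text{in }B'_{r/2}(y').
\end{equation}
If $|h(0)|>\ell^{1+\alpha}$, take $y'=0$. Then $|h|\ge\ell^2-r\ge r^2$ in this ball. Otherwise $|\nabla h(0)|>\ell^\alpha$. Take $y'=\pm r\nabla h(0)/|\nabla h(0)|$, with the sign of $h(0)$, or with either sign if $h(0)=0$. In $B'_{r/2}(y')$ we then have
\[
|h|\ge\tfrac12\ell^\alpha r-Cr^{1+\alpha}\ge\tfrac14\ell^\alpha r\ge r^2,
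\]
because $r\le\ell^3$ and $N_0$ is large. This proves \eqref{eq:fat}.

Since $h$ has constant sign in $B'_{r/2}(y')$, there is an index $i$ such that $g-g_i\ge r^2$ there. Over this ball, $u_i$ is a solution for $x_n>g-r^2$, and the strip $g-r^2<x_n<g$ lies in $K$.

\smallskip
\textit{Step 2. A local Cauchy problem.}
With $P$ and $i$ as above, put $e_P=\|u_i\|_{K\cap B_{10r}(P)}$ and $M_P=\|u_i\|_{B_{10r}(P)}$. We show that
\begin{equation}\label{eq:localC}
\|u_i\|_{B_{5r}(P)\cap\{\delta>r\}}\le Cr^{-4m}e_P^\beta M_P^{1-\beta}.
\end{equation}
Let $y=(y',g(y'))$ and $B=B_{r/4}(y)$. Choose a smooth function $\xi$, equal to $1$ for $x_n\ge g-r^2/3$ and to $0$ for $x_n\le g-2r^2/3$, with $|\nabla^k\xi|\le C_0r^{-2k}$. For $v\in H^m_0(B)$ we have $a(u_i,\xi v)=0$. Therefore
\begin{align*}
|a(\xi u_i,v)|&=|a(\xi u_i,v)-a(u_i,\xi v)|\\
&\le Cr^{-2m}\sum_{j\le m}\|\nabla^ju_i\|_{B\cap\supp\nabla\xi}\,\|v\|_{H^m}
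\le Cr^{-4m}e_P\|v\|_{H^m}.
\end{align*}
In the last step we used \eqref{eq:cacc} on balls of radius $r^2/4$ contained in the strip.

For $N_0$ large, \eqref{eq:garding} and Poincar\'e's inequality make $a$ coercive on $H^m_0(B)$. By the Lax--Milgram theorem there is $z\in H^m_0(B)$, with $\|z\|_B\le Cr^{-4m}e_P$, such that $\xi u_i-z$ is a solution in the whole of $B$. Let $y^\pm=(y',g(y')\pm r/8)$. Then $\xi=0$ in $B_{r/16}(y^-)$ and $\xi=1$ in $B_{r/16}(y^+)$. We apply Proposition \ref{prop:chain} to $\xi u_i-z$, along the segment from $y^-$ to $y^+$, with $t=r/16$. As $e_P\le M_P$, we obtain
\[
\|u_i\|_{B_{r/(16\kappa)}(y^+)}\le Cr^{-4m}e_P^{\theta}M_P^{1-\theta},\qquad \theta=\tau\exp(-2b).
\]

Any point of $B_{5r}(P)\cap\{\delta>r\}$ can be reached from $y^+$ by moving up to the level $x_n=6r$, then horizontally, then down. This path has length at most $20r$, and its $\frac r{16}$-neighbourhood lies in $B_{10r}(P)\setminus K$. A second application of Proposition \ref{prop:chain}, now to $u_i$, and a covering by boundedly many balls give \eqref{eq:localC}.

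\smallskip
\textit{Step 3. Summation.}
Let $P$ run over a maximal $r$-separated subset of $\partial K$. The balls $B_{5r}(P)$ cover $\{r<\delta<4r\}$. The balls $B_{10r}(P)$ have bounded overlap and lie in $\{\delta<10r\}$.

If $P\in Y$, then $W=e^{-N}$ in $B_{5r}(P)$. If $P\notin Y$, we use $|\mathbf u|^2\le3|u_i|^2+2|w|^2$, the square of \eqref{eq:localC}, and the comparability of $W$ with $W(P)$ in $B_{10r}(P)$. Summing over $P$ by H\"older's inequality, we get
\[
\int_{\{r<\delta<4r\}}W^2|\mathbf u|^2\le Cr^{-8m}E^\beta X(10r)^{1-\beta}+Ce^{-2N}+C\omega.
\]
The assertion follows from Proposition \ref{prop:energy}.
\end{proof}

\begin{prop}[Exponential Smallness in the Gap]\label{prop:key}
There is $\nu>6/\alpha$, depending only on the structural data, with the following property. Let $d\le d_0$, $N\ge N_0$ and $\rho=N^{-\nu}$. If $\omega\le\rho^{2m}e^{-2N}$, then $E<e^{-N}$.
\end{prop}

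\begin{proof}
Put
\[
\nu_0=\frac3\beta+\frac6\alpha,\qquad
\nu=\frac1\gamma\Big(1+\nu_0\Big(\gamma+2m+\frac{11m}\beta\Big)\Big),
\]
and let $k=\lceil\beta^{-1}\log N\rceil$ and $s=10^{-k}\ell^3$. For $N_0$ large we have $s\ge N^{-\nu_0}\ge32\rho$.

Suppose that $E\ge e^{-N}$, and set $\Phi(r)=\log(X(r)/E)$. Then $0\le\Phi\le N+1$. Moreover $e^{-2N}+\omega\le E\le E^\beta X(10r)^{1-\beta}$. Hence Proposition \ref{prop:cont} gives, for $N_0$ large,
\[
\Phi(r)\le11m\log\frac1s+(1-\beta)\Phi(10r),\qquad s\le r\le\ell^3.
\]
We iterate this $k$ times. Since $(1-\beta)^k\le1/N$,
\[
\Phi(s)\le\frac{11m}\beta\log\frac1s+2,\qquad\text{that is,}\qquad X(s)\le e^2s^{-11m/\beta}E.
\]
Inserting this in Proposition \ref{prop:decay} and recalling the choice of $\nu$, we find
\[
E\le C_0\rho^\gamma s^{-\gamma-2m-11m/\beta}E+C_0e^{-2N}\le\frac{C_0}NE+C_0e^{-2N}.
\]
For $N_0$ large this contradicts $E\ge e^{-N}$.
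\end{proof}

\section{Proof of the main result}\label{sec:proof}

The three propositions below are of a known type; compare \cite{ABRV}, \cite{MR04}, \cite{ARRV}. We include the proofs to show that they need only \eqref{eq:garding} and \eqref{eq:3s}, and that the exponent in them is the number $b$ of Proposition \ref{prop:chain}.

\begin{prop}[Propagation of Smallness]\label{prop:PS}
Let $s>0$. Let $U=\Omega\setminus\overline{D_i}$, or let $U=\Omega\setminus K$ with $d$ small in terms of $s$ and the a priori data. Suppose that $B_\varrho(x)\subset U$ and $B_s(y)\subset U$, where $\varrho\le1$ and $\dist(x,\partial\Omega)\ge s$. Then every solution in $U$ with $\|u\|_U\le2$ satisfies
\[
\|u\|_{B_{c\varrho}(x)}\le C\|u\|_{B_s(y)}^{c\varrho^b},\qquad
\|u\|_{B_{c}(y)}\le C\|u\|_{B_\varrho(x)}^{c\varrho^b},
\]
where $C$ and $c$ depend also on $s$.
\end{prop}

\begin{proof}
Let first $U=\Omega\setminus\overline{D_i}$, and put $r_2=r_1/20$. If $\delta_i(x)<r_2$, move from $x$ vertically for a length $2r_2$, in the coordinates at a nearest point of $\partial D_i$. By \eqref{eq:dist}, the distance from $D_i$ at arclength $\sigma$ is at least $(\varrho+\sigma)/2$. If $\delta_i(x)\ge r_2$, omit this segment.

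For a connected Lipschitz domain $U$, the set $\{x\in U:\dist(x,\partial U)>t\}$ is connected when $t$ is small in terms of the Lipschitz constants \cite[Section 5]{ARRV}. Covering this set by small balls, we can continue to $y$ along a polygonal path of length at most $C$, which stays at distance at least $2t_0$ from $\partial U$. Here $t_0\le\min\{r_0,r_2,s\}$ depends only on $s$ and the a priori data. By going back and forth we may assume that the total length is at least $2t_0$.

The function $t(\sigma)=\min\{t_0,(\varrho+\sigma)/2\}$ is allowed in Proposition \ref{prop:chain}, and $\int d\sigma/t\le2|\log\varrho|+C$. Running through the path in both directions gives the two inequalities.

For $U=\Omega\setminus K$ we construct the vertical segment in the coordinates at a nearest point of $\partial K$, and the polygonal path in $\Omega\setminus\overline{D_1}$. By Proposition \ref{prop:graphs}, the latter stays at distance at least $t_0$ from $K$ if $Cd\le t_0$.
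\end{proof}

\begin{prop}[Exponential Lower Bound]\label{prop:lower}
If $x\in Z$ and $B_\varrho(x)\subset\Omega\setminus\overline{D_i}$, then $\|u_i\|^2_{B_\varrho(x)}\ge\exp(-C\varrho^{-b})$.
\end{prop}

\begin{proof}
We may assume $\varrho\le1$. The points of $\Omega$ within distance $s$ of $\partial\Omega\cup\partial D_i$ form a set of measure at most $Cs$. By \eqref{eq:F} and the Sobolev and H\"older inequalities, we can fix $s$, depending only on the a priori data, so that the norm of $u_i$ on the rest of $\Omega\setminus D_i$ is at least $1/(2F)$. Cover that set by boundedly many of the balls $B_c(y)$ of Proposition \ref{prop:PS}. On one of them the norm of $u_i$ is bounded below by a positive a priori constant. The second inequality of that proposition gives the result.
\end{proof}

\begin{prop}[Continuation from Cauchy Data]\label{prop:cauchy}
If \eqref{eq:data} holds, there is a ball $B_*=B_{r_*}(x_*)\Subset\Omega\cap B_\Sigma$, depending only on the a priori data, such that
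\begin{equation}\label{eq:ball}
\|w\|_{B_*}\le C\varepsilon^c.
\end{equation}
If \eqref{eq:ball} holds for a given ball $B_*\Subset\Omega\setminus Z$, and if $d\le d_0$, then
\begin{equation}\label{eq:omega}
\omega\le C\rho^{-n}\exp(-c\rho^b|\log\varepsilon|).
\end{equation}
\end{prop}

\begin{proof}
Let $B\subset B_\Sigma$ be a concentric ball, so small that $a$ is coercive on $H^m_0(B)$. Choose $f$ as in the definition of $[w]_\Sigma$, with $\|f\|_{H^m(\Omega)}\le2\varepsilon$. Let $\widetilde w$ be equal to $w-f$ in $B\cap\Omega$ and to $0$ in $B\setminus\Omega$. Then $\widetilde w\in H^m(B)$, and $|a(\widetilde w,v)|\le C\varepsilon\|v\|_{H^m}$ for $v\in H^m_0(B)$.

Hence there is $z\in H_0^m(B)$, with $\|z\|_B\le C\varepsilon$, such that $\widetilde w-z$ is a solution in $B$. This solution has norm at most $C$ in $B$ and at most $C\varepsilon$ in $B\setminus\Omega$. Proposition \ref{prop:chain}, along a segment from $B\setminus\overline\Omega$ to $B\cap\Omega$, gives \eqref{eq:ball}.

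For \eqref{eq:omega}, cover $\{\rho<\delta<4\ell^3\}$ by at most $C\rho^{-n}$ balls of radius $c\rho$ centered in it. To each of them apply the first inequality of Proposition \ref{prop:PS}, with $u=w$ and $y=x_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The measurements will be used only through \eqref{eq:ball}, so both forms of the theorem are proved at once. By Proposition \ref{prop:graphs} it suffices to estimate $d$. We may assume that $d>0$. Since $d$ is bounded, we may also assume that $\varepsilon$ is smaller than any given a priori constant.

Let $B_d(x_0)$ be a ball contained in $D_1\setminus\overline{D_2}$ or in $D_2\setminus\overline{D_1}$. It lies in $K$, and Proposition \ref{prop:lower} gives
\begin{equation}\label{eq:low}
\int_{B_d(x_0)}|\mathbf u|^2\ge\exp(-Cd^{-b}).
\end{equation}

\textit{Step 1. If $a$ is coercive and $\varepsilon$ is small, then $d\le d_0$.}

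Fix $\zeta_0\in C_c^\infty(\Omega)$ equal to $1$ near $Z$. Fix a connected compact set $Z'\subset\Omega\setminus Z$ containing $x_*$ and $\supp\nabla\zeta_0$. Let $\rho_0\le\min\{r_1/20,r_*\}$ be such that $3\rho_0$ is smaller than both $\dist(Z',Z\cup\partial\Omega)$ and $\dist(\supp\zeta_0,\partial\Omega)$.

Let $k$ be a positive integer. By \eqref{eq:hardy} without weight, one of the numbers $\rho=3^{-j}\rho_0$, $1\le j\le k$, satisfies
\begin{equation}\label{eq:pigeon}
\sum_{i=1}^2\rho^{-2m}\int_{\{\rho<\delta_i<3\rho\}}|u_i|^2\le\frac Ck.
\end{equation}
Let $G$ be the component of $\{x\in\Omega:\dist(x,K\cup\partial\Omega)>2\rho\}$ which contains $Z'$. Let $\zeta_1$ be a cut-off at scale $\rho$, equal to $0$ in $G$ and to $1$ at distance at least $\rho/2$ from $G$. Put $\zeta=\zeta_0\zeta_1$.

Then $\zeta=1$ on $K$ and $\nabla\zeta=\zeta_0\nabla\zeta_1$. Each point of $\supp\nabla\zeta$ lies within $\rho/2$ of a point of $\partial G$ at which $\delta=2\rho$. Thus $S_\zeta$ is contained in $\{\rho<\delta<3\rho\}$ and in the $\rho$-neighbourhood of $G$. Coercivity, Poincar\'e's inequality, \eqref{eq:loc} without weight, and \eqref{eq:pigeon} give
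\[
\int_K|\mathbf u|^2\le C\rho^{-2m}\int_{S_\zeta}|\mathbf u|^2\le\frac Ck+C\rho^{-2m}\|w\|^2_{S_\zeta}.
\]
The $\rho$-neighbourhood of $G$ is connected and lies at distance at least $\rho$ from $K\cup\partial\Omega$. So each of its points can be joined to $x_*$ by a polygonal path of length at most $C\rho^{1-n}$, at distance at least $\rho/2$ from $K\cup\partial\Omega$. By Proposition \ref{prop:chain} and \eqref{eq:ball},
\[
\int_K|\mathbf u|^2\le\frac Ck+C_k\varepsilon^{c_k},
\]
where $C_k,c_k>0$ depend only on $k$ and the a priori data. If $d>d_0$, then by \eqref{eq:low} the left hand side is at least $\exp(-Cd_0^{-b})$. This is impossible when we choose first $k$ large and then $\varepsilon$ small.

\smallskip
\textit{Step 2. If $d\le d_0$ and $N=|\log\varepsilon|^{1/(\nu b+2)}$, then $E<e^{-N}$ for small $\varepsilon$.}

For $\rho=N^{-\nu}$ we have $\rho^b|\log\varepsilon|=N^2$. By \eqref{eq:omega},
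\[
\omega\le CN^{\nu n}e^{-cN^2}\le\rho^{2m}e^{-2N}
\]
when $N$ is large. Proposition \ref{prop:key} applies.

\smallskip
\textit{Conclusion.}
In both cases of the theorem we now have $d\le d_0$. Let $N$ be as in Step 2, and suppose that $d\ge\ell$.

If $B_d(x_0)$ contained a point at distance less than $2\ell$ from some $P\in Y$, it would contain a ball of radius $\ell$ lying in $B_{4\ell}(P)$. That ball would lie between the graphs of $g_1$ and $g_2$, which contradicts \eqref{eq:thin} for large $N$. Hence $W=1$ in $B_d(x_0)$. By \eqref{eq:low} and Step 2,
\[
\exp(-Cd^{-b})\le E<e^{-N},\qquad\text{so that}\qquad d\le CN^{-1/b}.
\]
If $d<\ell$ the same bound holds, because $b>1$. The theorem follows with
\[
\eta=\frac1{b(\nu b+2)}.\qedhere
\]
\end{proof}

\section{Rigid inclusions and cavities in linear elasticity}\label{sec:elast}

We reduce each case of Theorem \ref{theo:elast} to Theorem \ref{theo:main}. In this section $C$ and $c$ may depend on $\C$ and on the loads. Dividing both solutions by a constant, or replacing $\varepsilon$ by $C\varepsilon^c$, affects only the constant in \eqref{eq:log}. Let $\mathcal T$ be the finite dimensional space spanned by the given loads.

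\begin{proof}[Proof of Theorem \ref{theo:elast}]
\textit{Case (a).}
Every admissible set contains a ball of a fixed radius, on which the displacement vanishes. Korn's inequality thus gives $\|u_i^T\|_{H^1(\Omega)}\le C$, uniformly for $T$ in the unit sphere of $\mathcal T$.

Also $\|u_i^T\|_\Omega\ge c$, uniformly in $D_i$ and in such $T$. Otherwise a sequence of displacements would tend to zero in $L^2(\Omega)$, and their stresses would tend to zero weakly. Testing with functions which vanish near $Z$, we see that the corresponding loads would tend to zero weakly. This is impossible on the unit sphere of $\mathcal T$.

So \eqref{eq:F} holds after normalization. The two tractions on $\Sigma$ agree, so $[u_1^T-u_2^T]_\Sigma\le C\varepsilon$, and Theorem \ref{theo:main} applies.

\smallskip
\textit{Case (b).}
For $T\in\mathcal T$, normalize $u_1^T$ to vanish on one chosen component of $D_1$. Normalize $u_2^T$ so that $u_1^T-u_2^T$ is orthogonal to $\mathcal R_n$ in $H^{1/2}(\Sigma)$. This determines $u_2^T$, since no nonzero rigid displacement vanishes on $\Sigma$. Both fields depend linearly on $T$, and
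\begin{equation}\label{eq:lin}
\|u_1^T-u_2^T\|_{H^{1/2}(\Sigma)}\le C\varepsilon\|T\|.
\end{equation}

On each remaining component of $D_1$, and on each component of $D_2$, the corresponding field is a rigid displacement. There are at most $2p-1$ such components. We obtain a linear map from $\mathcal T$ to a space of dimension at most $J-1$. Choose $T$ of norm one in its kernel. Then $u_i^T=0$ in $D_i$ for $i=1,2$. We are in case (a), whose constants are uniform on the unit sphere of $\mathcal T$.

\smallskip
\textit{Case (c).}
Fix a connected Lipschitz domain $\Omega'\subset\Omega\setminus Z$ which contains $\Omega\cap B_\Sigma$ and all points of $\Omega$ close to $\partial\Omega$. Let $\sigma_i^T$ be the stress $\C\nabla u_i^T$, extended by zero to $D_i$. Korn's inequality in $\Omega'$ gives $\|\sigma_i^T\|_\Omega\le C\|T\|$.

As the cavity is free of traction, $\sigma_i^T$ is divergence free in all of $\Omega$. Since $\Omega$ is simply connected, there is a global Airy function $\varphi_i^T\in H^2(\Omega)$, unique up to an affine function:
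\[
\sigma_i^T=\cof\nabla^2\varphi_i^T,\qquad
\cof\nabla^2\varphi=\begin{pmatrix}\partial_{22}\varphi&-\partial_{12}\varphi\\-\partial_{12}\varphi&\partial_{11}\varphi\end{pmatrix}.
\]
It is affine on each component of $D_i$. The Saint-Venant compatibility equation says that $\varphi_i^T$ is a solution in $\Omega\setminus\overline{D_i}$ for the coercive form
\[
a'(\varphi,\psi)=\int\C^{-1}\cof\nabla^2\varphi\cdot\overline{\cof\nabla^2\psi},
\]
for which $m=2$ and $q=1$.

We check \eqref{eq:3s} for $a'$. Let $\varphi$ be a solution in a ball $B_{4\kappa r}$. Then $\C^{-1}\cof\nabla^2\varphi$ is a compatible strain, so it equals $\widehat\nabla u$ for a solution $u$ of the elasticity system. Choose $u$ orthogonal to $\mathcal R_2$ in $L^2(B_{r/2})$. Korn's inequality and \eqref{eq:cacc} for $a'$ give
\[
r\|u\|_{B_{r/2}}\le C_0\|\varphi\|_{B_r},\qquad r\|u\|_{B_{2\kappa r}}\le C_0\|\varphi\|_{B_{4\kappa r}}.
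\]
Poincar\'e's inequality and \eqref{eq:cacc} for $a$ give
\[
\|\varphi\|_{B_{2r}}\le C_0\|\varphi\|_{B_r}+C_0r^2\|\nabla^2\varphi\|_{B_{2r}}\le C_0\|\varphi\|_{B_r}+C_0r\|u\|_{B_{4r}}.
\]
Applying \eqref{eq:3s} to $u$ with the radii $r/2$, $r$ and $2r$, we obtain \eqref{eq:3s} for $\varphi$, with $4\kappa$ and $\tau^3$ in place of $\kappa$ and $\tau$.

Normalize $u_1^T-u_2^T$ to be orthogonal to $\mathcal R_2$ in $H^{1/2}(\Sigma)$. Then \eqref{eq:lin} holds, and this difference has norm at most $C\|T\|$ in $H^1(\Omega')$. The proof of \eqref{eq:ball} takes place inside $B_\Sigma$ and applies unchanged. With \eqref{eq:cacc} it gives
\[
\|\nabla^2(\varphi_1^T-\varphi_2^T)\|_{B_{**}}\le C\varepsilon^c\|T\|,\qquad B_{**}=B_{r_*/2}(x_*).
\]

Normalize $\varphi_1^T$ to vanish on one component of $D_1$. Normalize $\varphi_2^T$ so that $\varphi_1^T-\varphi_2^T$ is orthogonal to the affine functions in $L^2(B_{**})$. The affine functions form a space of dimension three. As in case (b), there is therefore $T\in\mathcal T$ of norm one such that $\varphi_i^T=0$ in $D_i$ for $i=1,2$. For this load, Poincar\'e's inequality gives
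\[
\|\varphi_i^T\|_{H^2(\Omega)}\le C,\qquad \|\varphi_1^T-\varphi_2^T\|_{B_{**}}\le C\varepsilon^c.
\]
The weak convergence argument of case (a) gives $\|\varphi_i^T\|_\Omega\ge c$. The last assertion of Theorem \ref{theo:main}, applied to $a'$, completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} V. Adolfsson, L. Escauriaza, $C^{1,\alpha}$ domains and unique continuation at the boundary, Comm. Pure Appl. Math. 50 (1997), 935--969.

\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{ABRV} G. Alessandrini, E. Beretta, E. Rosset, S. Vessella, Optimal stability for inverse elliptic boundary value problems with unknown boundaries, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 29 (2000), 755--806.

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, The stability for the Cauchy problem for elliptic equations, Inverse Problems 25 (2009), 123004.

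\bibitem{ARV} G. Alessandrini, E. Rosset, S. Vessella, Optimal three spheres inequality at the boundary for the Kirchhoff--Love plate's equation with Dirichlet conditions, Arch. Ration. Mech. Anal. 231 (2019), 1455--1486.

\bibitem{DR} M. Di Cristo, L. Rondi, Examples of exponential instability for inverse inclusion and scattering problems, Inverse Problems 19 (2003), 685--701.

\bibitem{LNUW} C.-L. Lin, G. Nakamura, G. Uhlmann, J.-N. Wang, Quantitative strong unique continuation for the Lam\'e system with less regular coefficients, Methods Appl. Anal. 18 (2011), 85--92; arXiv:1005.3382.

\bibitem{Ma} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, Inverse Problems 17 (2001), 1435--1444.

\bibitem{MR04} A. Morassi, E. Rosset, Stable determination of cavities in elastic bodies, Inverse Problems 20 (2004), 453--480.

\bibitem{MR09} A. Morassi, E. Rosset, Uniqueness and stability in determining a rigid inclusion in an elastic body, Mem. Amer. Math. Soc. 200 (2009), no. 938.

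\bibitem{MRV11} A. Morassi, E. Rosset, S. Vessella, Sharp three sphere inequality for perturbations of a product of two second order elliptic operators and stability for the Cauchy problem for the anisotropic plate equation, J. Funct. Anal. 261 (2011), 1494--1541.

\bibitem{MRV12} A. Morassi, E. Rosset, S. Vessella, Stable determination of a rigid inclusion in an anisotropic elastic plate, SIAM J. Math. Anal. 44 (2012), 2204--2235.

\bibitem{MRV19} A. Morassi, E. Rosset, S. Vessella, Optimal stability in the identification of a rigid inclusion in an isotropic Kirchhoff--Love plate, SIAM J. Math. Anal. 51 (2019), 731--747.

\bibitem{MRV20} A. Morassi, E. Rosset, S. Vessella, Optimal identification of cavities in the Generalized Plane Stress problem in linear elasticity, arXiv:2001.04805.

\bibitem{MN} C. B. Morrey, L. Nirenberg, On the analyticity of the solutions of linear elliptic systems of partial differential equations, Comm. Pure Appl. Math. 10 (1957), 271--290.

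\bibitem{RSS} L. Rondi, E. Sincich, M. Sini, Stable determination of a rigid scatterer in elastodynamics, arXiv:2007.06864.

\bibitem{To} R. A. Toupin, Saint-Venant's principle, Arch. Ration. Mech. Anal. 18 (1965), 83--96.

\bibitem{Wi} K.-O. Widman, H\"older continuity of solutions of elliptic systems, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}

\end{document}
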